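\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\bP}{\mathbf P}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Co}{{\rm F}}
\newcommand{\Al}{{\rm A}}
\newcommand{\best}[1]{\langle #1\rangle}

\begin{document}

\title{The Capacity of Torn-Paper Channels with Noisy, Lost and Overlapping Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study channels that output an unordered collection of noisy fragments of a codeword. Ravi, Vahid and Shomorony conjectured the capacity for disjoint fragments and binary symmetric noise, and Liu and Raviv recently proved their conjecture. We characterize the capacity for every discrete memoryless noise, acting both before and after the tearing, and for every random pattern of fragments with bounded average depth. Fragments may be lost, repeated or overlapping. The capacity keeps the form $\Co-\Al$ of a coverage minus an alignment cost, but $\Al$ is now an optimum over all ways of grouping the fragments. We deduce the capacity, with a strong converse, of the torn-paper channel with losses, substitutions, insertions and deletions, of the multi-draw DNA storage channel for all parameters, and of the shotgun sequencing channel with symmetric noise. At high noise, the multi-draw capacity is strictly smaller than the formula previously proposed for it.
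\end{abstract}

\section{Introduction}

Suppose that a message is written on a long strand and that imperfect copies of the strand break into fragments. Some of these are then read, possibly several times, by a noisy device that does not report where they came from. At what rate can the message be stored? Which fragments are worth keeping, and when does an overlap between two noisy fragments help to place them?

The simplest model of this kind is the \emph{torn-paper channel} (TPC) of Shomorony and Vahid~\cite{SV}, in which one binary codeword of length $n$ is cut at random and the fragments are shuffled. Ravi, Vahid and Shomorony~\cite{RVS} allowed general i.i.d.\ fragment lengths and lost fragments, and showed that the capacity is $\Co\{\log n\}-\Al\{\log n\}$. Here $\Co\{g\}$ is the fraction of the codeword covered by surviving fragments of length at least $g$, and $\Al\{g\}$ charges $(\log n)/n$ for each such fragment. For a binary symmetric channel (BSC) $W$ of capacity $C_W=1-H(p)$, they proved inner and outer bounds and conjectured that the inner bound is tight:
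\begin{equation}\label{eq:conj}
C=C_W\,\Co\left\{\frac{\log n}{C_W}\right\}-\Al\left\{\frac{\log n}{C_W}\right\}.
\end{equation}
Liu and Raviv~\cite{LR} proved this conjecture. Their main theorems concern the BSC with every position observed exactly once, and give a weak converse.

Less is known when a position can be observed several times. In the multi-draw DNA storage channel, the codeword consists of molecules of length $\beta\log n$, each of which is read $q$ times with probability $\pi_q$. Let $I_q$ be the mutual information between an input letter and $q$ noisy reads of it. When $\beta$ is large enough relative to the noise, the capacity is
\begin{equation}\label{eq:old}
\max_{P}\ \sum_{q\ge1}\pi_q\,(I_q-1/\beta),
\end{equation}
where $P$ is the input distribution~\cite{Lenz,WM}. An expression of this form was conjectured to be the general answer in~\cite{LHS}. For the shotgun sequencing channel, whose fragments overlap partially, the noiseless capacity was found in~\cite{Shotgun}, and bounds for erasure noise were given in~\cite{NKP,ANK}.

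Our main result, Theorem~\ref{thm:main}, treats all of these channels at once. For a set $J$ of fragments, let $Y_J$ be their noisy versions, labelled with their true locations. We prove that the number of bits that a pattern $S$ of fragments can deliver is, up to $o(n)$,
\begin{equation}\label{eq:intro}
\max_{J\subseteq S}\Bigg[\underbrace{I(X^n;Y_J)}_{\Co}-\underbrace{\max_{\Pi}\Big(|\Pi|\log n-\sum_{G\in\Pi}H(Y_G)+H(Y_J)\Big)}_{\Al}\Bigg],
\end{equation}
where $\Pi$ ranges over the partitions of $J$, and that inputs with independent letters are optimal. Each group of fragments pays $\log n$ bits for its location, and dependence between different groups refunds part of this payment. The only assumption on the pattern is that its total length is $O(n)$. There are three main consequences.

\begin{itemize}
\item Formula \eqref{eq:conj} holds for every discrete memoryless channel (DMC), with lost fragments and with a strong converse (Corollary~\ref{cor:tpc}). It also holds with insertions and deletions (Theorem~\ref{thm:indel}).
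\item For every DMC and every $\beta$, the multi-draw capacity is
\begin{equation}\label{eq:new}
\max_P\ \sum_{q\ge1}\pi_q\,\big[\min\{I_q-1/\beta,\ q(I_1-1/\beta)\}\big]^+
\end{equation}
(Corollary~\ref{cor:dna}). This can be strictly smaller than \eqref{eq:old}. In particular, the lower bound of~\cite{WM}, which is stated for all noise levels, needs a restriction on the parameters.
\item The capacity of the shotgun sequencing channel with symmetric noise, such as erasures or substitutions, is an explicit expectation over one island of overlapping reads (Corollary~\ref{cor:shotgun}).
\end{itemize}

\noindent\textbf{Related Work:}
The closest works are~\cite{RVS} and~\cite{LR}. The latter also settles the noisy shuffling channel of~\cite{SH} for the BSC. Both converses split the output into parallel channels according to fragment length, which does not capture dependence between fragments. We keep from~\cite{RVS} the $\Co-\Al$ viewpoint and the histogram count that disposes of short fragments. Goyal, Pearson, Ribeiro and Kas Hanna~\cite{GPRK} introduced a multi-draw model with separate synthesis and sequencing noise, and found its capacity for BSCs in a range of parameters. Corollary~\ref{cor:dna} covers that model for all DMCs and all $\beta$. Code constructions for the TPC appear in~\cite{LRcodes,XW,Walter}.

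The optimum over partitions in \eqref{eq:intro} is a Dilworth truncation of the entropy function, familiar from multivariate mutual information~\cite{Chan}. Matching shuffled correlated lists is the subject of database alignment~\cite{CMK}, and its multi-view version has been linked to multivariate information in~\cite{WH}. Our converse is a change-of-measure argument~\cite{PPV} with a small family of auxiliary output measures, in the spirit of the covering argument for permutation channels in~\cite{TP}. We build this family using the exchangeability argument behind contrastive bounds on mutual information~\cite{Poole}.

\section{The Torn-Paper Channel with General Fragments}

In this section we define the channel, state its capacity and prove the two directions. Both rest on one estimate for the probability of a shuffled list (Lemma~\ref{lem:key}). The corollaries and lemmas are proved in the appendices.

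\subsection{Problem Setting}

Fix two DMCs with finite alphabets, a synthesis channel $W_0:\X\to\mathcal U$ and a reading channel $W_1:\mathcal U\to\V$, where $|\V|\ge2$. Let $W$ be their cascade and $C_W$ its capacity. The codeword $x\in\X^n$ is passed through $W_0$ repeatedly and independently, producing \emph{strands} numbered $1,2,\dots$

A \emph{fragment} $j$ consists of a strand number and a nonempty interval of $[n]$, whose length we denote by $N_j$. Its output $Y_j$ is obtained by passing that interval of that strand through $W_1$, with fresh noise. A \emph{pattern} $S$ is a finite family of fragments, with repetitions allowed. The channel output is the multiset $\Y=\{Y_j:j\in S\}$.

The pattern $S=S_n$ is random and independent of the message and the noise. The encoder and decoder know its law but not its value. Writing $\|S\|=\sum_{j\in S}N_j$, we assume only that
\begin{equation}\label{eq:depth}
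\Pr(\|S_n\|\le cn)\to1\quad\text{for some constant }c.
\end{equation}
The channels of~\cite{RVS} have one strand and disjoint fragments, so \eqref{eq:depth} holds with $c=1$.

Let $e_n(R)$ be the least average error probability of a code with $\lceil2^{nR}\rceil$ messages. The capacity is $C=\sup\{R:e_n(R)\to0\}$. The \emph{strong converse} holds if $e_n(R)\to1$ for every $R>C$.

\noindent\textbf{Notation:} Logarithms are binary, $\lambda=\log n$, and $a^+=\max(a,0)$. The total mass of a measure $\mu$ is $\|\mu\|$. For a tuple $y$ and a set $G$ of indices, $y_G$ is the subtuple listed in increasing order of index. ``With high probability'' means with probability $1-o(1)$.

\subsection{Capacity of the General Channel}

Let $X^n$ have a product distribution $\bP=P_1\times\dots\times P_n$. In the following definitions the fragments are fixed, and entropies are computed under $\bP$.

\begin{defn}
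The coverage and the alignment cost of a family $J$ of fragments are
\[
\Co(J)=I(X^n;Y_J),\qquad
\Al(J)=\max_{\Pi}\Big(|\Pi|\lambda-\sum_{G\in\Pi}H(Y_G)+H(Y_J)\Big),
\]
where $\Pi$ ranges over the partitions of $J$ into nonempty groups.
\end{defn}

\begin{defn}
The value of a pattern $S$ is $\Phi_\bP(S)=\max_{J\subseteq S}\Psi(J)$, where $\Psi(\emptyset)=0$ and
\begin{equation}\label{eq:psi}
\Psi(J)=\Co(J)-\Al(J)=\min_\Pi\sum_{G\in\Pi}\big(H(Y_G)-\lambda\big)-H(Y_J|X^n).
\end{equation}
\end{defn}

The main theorem says that the best error probability is asymptotically the probability that the value falls short of the message length.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:depth} and let $\theta_n(R)=\inf_\bP\Pr(\Phi_\bP(S_n)\le nR)$, with the infimum over product distributions. For all $R\ge0$ and $\epsilon>0$, and all sufficiently large $n$,
\begin{equation}\label{eq:main}
\theta_n(R-\epsilon)-\epsilon\ \le\ e_n(R)\ \le\ \theta_n(R+\epsilon)+\epsilon .
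\end{equation}
This is uniform over all laws supported on $\{\|S\|\le cn\}$. In particular,
\[
C=\sup\{R:\theta_n(R)\to0\}.
\]
\end{theorem}

In the standard models the value concentrates and the optimal $\bP$ can be identified. We begin with the TPC.

\begin{cor}\label{cor:tpc}
If the fragments are disjoint, then, whatever their joint law,
\begin{equation}\label{eq:disjoint}
\theta_n(R)=\Pr\Big(\sum_{j\in S_n}(C_WN_j-\lambda)^+\le nR\Big).
\end{equation}
Suppose in particular, as in~\cite{RVS}, that the codeword is cut into consecutive fragments with i.i.d.\ lengths of mean $\ell_n$, where $\lambda/\ell_n\to\alpha\in(0,\infty)$ and $E[N_1^2]=O(\lambda^2)$, and that fragment $j$ is lost independently with probability $\mathsf d(N_j)$. Then
\begin{equation}\label{eq:tpc}
C=\lim_{n\to\infty}\frac{E\big[(1-\mathsf d(N_1))(C_WN_1-\lambda)^+\big]}{\ell_n}
\end{equation}
whenever the limit exists, and the strong converse holds.
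\end{cor}

Expression \eqref{eq:tpc} is \eqref{eq:conj} written as one expectation. For example, geometric lengths and a constant loss probability $\mathsf d$ give $(1-\mathsf d)C_We^{-\alpha/C_W}$.

Next, let the codeword consist of $n/L$ consecutive \emph{molecules} of length $L$, where $L/\lambda\to\beta\in(0,\infty)$, and let every fragment be a whole molecule. The reads of one molecule are described by a finite list $\sigma$ of strand numbers. Let $\phi(P,\sigma)$ be the value of these reads computed for a single letter $X\sim P$, with $1/\beta$ in place of $\lambda$. For $q$ reads $Y_1,\dots,Y_q$ of one letter of one strand, put
\[
h_q=H(Y_1,\dots,Y_q),\quad g_q=H(Y_1,\dots,Y_q|X),\quad I_q=h_q-g_q,\quad \Delta_q=qh_1-h_q .
\]

\begin{cor}\label{cor:dna}
Suppose that the lists $\sigma$ of the molecules are i.i.d., with a fixed law and $E|\sigma|<\infty$. Then $C=\max_PE[\phi(P,\sigma)]$. If there is one strand and $\Pr(|\sigma|=q)=\pi_q$, this equals
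\begin{equation}\label{eq:dna}
C=\max_P\sum_{q\ge1}\pi_q\left[I_q-\frac1\beta-\Big(\frac{q-1}\beta-\Delta_q\Big)^+\right]^+ .
\end{equation}
Formula \eqref{eq:dna} also holds, with $\pi={\rm Poisson}(c)$, for $\lfloor cn/L\rfloor$ uniform draws with replacement. The strong converse holds in all these cases.
\end{cor}

When $W_0$ is noiseless, $\Delta_q=qI_1-I_q$, and \eqref{eq:dna} becomes \eqref{eq:new}. Call the noise \emph{symmetric} if the uniform input maximizes every $h_q$ and no $g_q$ depends on $P$. This holds for erasure channels and for symmetric substitutions over any alphabet, and it makes the uniform input optimal.

For BSC reads of a noiseless strand we have $\Delta_2=1-H(2p(1-p))$. Moreover $I_q\ge I_1\ge\Delta_2$ by data processing, and $\Delta_q\ge(q-1)\Delta_2$ because $h_q$ is concave in $q$. This gives the three regimes of Table~\ref{tab:bsc}.

\begin{table}[ht]
\centering
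\caption{Multi-draw capacity with BSC$(p)$ reads}\label{tab:bsc}
\begin{tabular}{c|c}
Range & Capacity\\ \hline
$1/\beta\le1-H(2p(1-p))$ & equal to \eqref{eq:old}\\
$1-H(2p(1-p))<1/\beta<1-H(p)$ & \eqref{eq:new}, strictly below \eqref{eq:old} if $\pi_2>0$\\
$1/\beta\ge1-H(p)$ & $0$
\end{tabular}
\end{table}

For $p=1/4$ and $\beta=4$, the capacity is zero at every depth $c$, whereas \eqref{eq:old} tends to $3/4$ as $c\to\infty$. So \eqref{eq:old} is not achievable for all parameters, contrary to what is stated in~\cite{WM}. When every molecule is read exactly $q$ times, the last row can be checked independently of this paper. The output is then a function of $q$ conditionally independent outputs of the noisy shuffling channel, each of which carries $o(n)$ bits by~\cite{LR}.

Finally, the shotgun sequencing channel has one strand and $\lfloor cn/L\rfloor$ fragments of length $L$, where $L/\lambda\to\beta\in(0,\infty)$, with independent uniform starting points. An \emph{island} is a random sequence $0=s_1<\dots<s_r$ with independent exponential gaps of rate $c$, stopped before the first gap that exceeds $1$. For $G\subseteq[r]$, let $q_G(t)$ be the number of $j\in G$ with $s_j\le t<s_j+1$.

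\begin{cor}\label{cor:shotgun}
With symmetric noise, the shotgun sequencing channel has capacity
\begin{equation}\label{eq:shotgun}
C=ce^{-c}\,E\left[\max_{J\subseteq[r]}\ \min_{\Pi}\ \sum_{G\in\Pi}\Big(\int h_{q_G(t)}\,dt-\frac1\beta\Big)-\int g_{q_J(t)}\,dt\right],
\end{equation}
where the maximum applies to the whole expression, $\Pi$ partitions $J$, the input is uniform, and $h_0=g_0=0$. The strong converse holds.
\end{cor}

\subsection{Reduction to Independent Windows}

Conditioning on $\|S\|\le cn$ changes $e_n$ and $\theta_n$ by $o(1)$, so we assume that this bound always holds. All asymptotic estimates in the proof are uniform in $S$, in $\bP$ and in the codeword. We first record how the value responds to changes in the pattern.

\begin{lemma}\label{lem:value}
For every product distribution $\bP$:
\begin{enumerate}
\item[(a)] If $S$ covers $k$ positions, then $0\le\Phi_\bP(S)\le k\log|\X|$.
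\item[(b)] $\Phi_\bP$ is additive over patterns that cover disjoint sets of positions.
\item[(c)] Adding a fragment $j$ increases $\Phi_\bP$ by an amount between $0$ and $(N_j\log|\V|-\lambda)^+$.
\item[(d)] Cutting one fragment in two changes $\Phi_\bP$ by at most $\lambda$.
\end{enumerate}
\end{lemma}

Consider two channels with the same input and with outputs $O$ and $O'$. We say that $O$ \emph{simulates $O'$ with $k$ bits} if they can be coupled so that $O'=f(O,\omega,\xi)$. Here $f$ is a fixed function, $\omega$ is independent of the pair (input, $O$), and $\xi$ is an arbitrary random variable with at most $2^k$ values.

\begin{lemma}\label{lem:side}
If $O$ simulates $O'$ with $\epsilon n$ bits, then their optimal error probabilities satisfy $e_n^{O}(R)\le e_n^{O'}(R+2\epsilon)+2^{1-\epsilon n}$ for all $R\ge0$.
\end{lemma}

For a family $J$ of fragments, let $Z_J$ be the list of their outputs in uniformly random order.

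\begin{lemma}\label{lem:window}
For every $\epsilon>0$ there are constants $T,D$ such that the following holds for large $n$. To each $S$ one can assign a pattern $S^*=S_1^*\cup\dots\cup S_M^*$ with $M\le n/\lambda$. The $S_i^*$ lie in disjoint windows of length at most $w=\lceil T\lambda\rceil$, and each has between $1$ and $D$ fragments, with strand numbers in $[D]$. Moreover:
\begin{enumerate}
\item[(a)] $|\Phi_\bP(S)-\sum_i\Phi_\bP(S_i^*)|\le\epsilon n$ for every $\bP$.
\item[(b)] For any rule $S\mapsto J\subseteq S^*$, the output $\Y$ simulates $(J,Z_J)$ with $\epsilon n$ bits, where $J$ is given together with its windows.
\item[(c)] $(S,Z_{S^*})$ simulates $\Y$ with $\epsilon n$ bits.
\end{enumerate}
\end{lemma}

We call the tuple of outputs from window $i$ a \emph{row}, and write it as $\bY_i=(Y_{i,1},\dots,Y_{i,d_i})$. Its entries lie in the set $\Z$ of strings of length at most $w$, and $|\Z|=n^{O(1)}$. The rows are independent both for a fixed input and for a product input. For a measure $\mu$ on $\Z\cup\dots\cup\Z^D$ and a tuple $y\in\Z^d$, define
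\[
\best\mu(y)=\max_{\Pi}\prod_{G\in\Pi}\mu(y_G),
\]
where $\Pi$ ranges over the partitions of $[d]$. The next lemma is the main estimate. A shuffled list has many explanations that mix entries from different rows. The lemma shows that, up to a factor $2^{o(n)}$, these contribute no more than the explanations that only split the true rows.

\begin{lemma}\label{lem:key}
Fix $D$ and $\gamma$. Let $\bY_i\in\Z^{d_i}$, $i\in[M]$, be independent tuples with arbitrary laws, where $1\le d_i\le D$, $M\le n/\lambda$ and $|\Z|\le n^\gamma$. Define their intensity by
\[
\nu(y)=\sum_{i=1}^M\ \sum_{\emptyset\ne G\subseteq[d_i]}\Pr(Y_{i,G}=y).
\]
Let $Z$ list all $K=\sum_id_i$ entries in uniformly random order, and let $P_Z$ be its law. With high probability,
\[
P_Z(Z)\le\frac{2^{o(n)}}{K!}\prod_{i=1}^M\best\nu(\bY_i).
\]
The error terms depend only on $D$ and $\gamma$.
\end{lemma}

Note that $\|\nu\|\le2^DM\le n$ for large $n$. From now on we fix $\epsilon$, take $T$ and $D$ from Lemma~\ref{lem:window}, and put $\eta=\epsilon/(6D)$ and $\varphi_i=\Phi_\bP(S_i^*)$.

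Let $Q_{i,G}$ be the law of $Y_{i,G}$ under $\bP$, and let $V_{i,G}$ be its law given the transmitted word. Row $i$ is \emph{typical} if, for every nonempty $G\subseteq[d_i]$,
\begin{equation}\label{eq:typ}
\begin{aligned}
\big|\log Q_{i,G}(Y_{i,G})+H(Y_{i,G})\big|&\le\eta\lambda,\\
\big|\log V_{i,G}(Y_{i,G})+H(Y_{i,G}|X^n)\big|&\le\eta\lambda,
\end{aligned}
\end{equation}
with the entropies computed under $\bP$.

For the converse we attach a product distribution to each word $x$. Split $x$ into blocks of length $m=\lceil\sqrt\lambda\rceil$, padding the last block with a fixed letter. The \emph{profile} $\bP_x$ assigns to each position the empirical distribution of its block. There are at most $(m+1)^{|\X|\lceil n/m\rceil}=2^{o(n)}$ profiles.

\begin{lemma}\label{lem:typ}
Each row is typical with probability $1-o(1)$ in both of the following cases: (a) the input is drawn from $\bP$; (b) the input is a fixed word $x$ and $\bP=\bP_x$.
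\end{lemma}

\subsection{Achievability via Random Coding}

Fix $\bP$. For each $S$, choose $J_i\subseteq S_i^*$ with $\Psi(J_i)=\varphi_i$, and let $J=\bigcup_iJ_i$. We construct a code for the channel with output $(J,Z)$, where $Z=Z_J$. The rows are now the outputs of the nonempty $J_i$.

Condition on $S$ and let $X^n\sim\bP$, so that the intensity is $\nu=\sum_{i,G}Q_{i,G}$. Write $V_i=V_{i,[d_i]}$. Keeping only the true ordering gives $P(Z|X^n,J)\ge\prod_iV_i(\bY_i)/K!$. By Lemma~\ref{lem:key}, the information density therefore satisfies, with high probability,
\begin{equation}\label{eq:density}
\imath:=\log\frac{P(Z|X^n,J)}{P(Z|J)}\ \ge\ \sum_i\log\frac{V_i(\bY_i)}{\best\nu(\bY_i)}-o(n).
\end{equation}

Call row $i$ \emph{good} if it is typical and $\nu(Y_{i,G})\le n^{1+\eta}Q_{i,G}(Y_{i,G})$ for all $G$. The ratio $\nu(Y_{i,G})/Q_{i,G}(Y_{i,G})$ has mean at most $\|\nu\|\le n$. By Markov's inequality and Lemma~\ref{lem:typ}(a), each row is good with probability $1-o(1)$. Hence, with high probability, all but $o(n/\lambda)$ rows are good. For a good row, \eqref{eq:typ} and \eqref{eq:psi} give
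\begin{align*}
\log\frac{V_i(\bY_i)}{\best\nu(\bY_i)}
&\ge-H(\bY_i|X^n)-\eta\lambda+\min_\Pi\sum_{G\in\Pi}\big(H(Y_{i,G})-\lambda-2\eta\lambda\big)\\
&\ge\varphi_i-3D\eta\lambda .
\end{align*}
For any other row, the left side is at least $\varphi_i-O(\lambda)$. Indeed, positive values of $V_i$ are at least $2^{-O(w)}$, while $\best\nu\le n^D$ and $\varphi_i=O(\lambda)$. Summing in \eqref{eq:density} and using $M\lambda\le n$ and Lemma~\ref{lem:window}(a), we get, with high probability,
\[
\imath\ \ge\ \sum_i\varphi_i-3D\eta n-o(n)\ \ge\ \Phi_\bP(S)-2\epsilon n .
\]

Shannon's random coding bound (see~\cite{PPV}) states that, for every $N$ and $t$, some code with $N$ messages has average error at most $\Pr(\imath\le t)+N2^{-t}$. Take $N=\lceil2^{n(R+2\epsilon)}\rceil$ and $t=n(R+3\epsilon)$, and then apply Lemmas~\ref{lem:side} and~\ref{lem:window}(b). This yields
\[
e_n(R)\le\Pr\big(\Phi_\bP(S_n)\le n(R+5\epsilon)\big)+o(1).
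\]
Since $\bP$ and $\epsilon$ are arbitrary, the upper bound in \eqref{eq:main} follows.

\subsection{Converse}

We bound the performance of codes for the channel with output $(S,Z)$, where now $Z=Z_{S^*}$. A codeword with many similar windows can make its output much more likely than the true ordering alone would suggest. We show that any such excess is already visible in a small sample of the windows, which takes only $o(n)$ bits to describe.

\begin{lemma}\label{lem:sample}
Let $(V_a)_{a\in\mathcal I}$ be a finite nonempty family of distributions on a finite set, and let $\nu=\sum_aV_a$. For every $k\ge1$ there are $a_1,\dots,a_k\in\mathcal I$ such that $\hat\nu=V_{a_1}+\dots+V_{a_k}$ satisfies
\[
\sum_{a\in\mathcal I}E_{Y\sim V_a}\left[\frac{\nu(Y)}{V_a(Y)+\hat\nu(Y)}\right]\le\frac{|\mathcal I|^2}{k+1}.
\]
\end{lemma}

Fix $S$ and a transmitted word $x$, and let $\bP=\bP_x$. The intensity is now $\nu=\sum_{i,G}V_{i,G}$. Apply Lemma~\ref{lem:sample} to these at most $n$ distributions, with $k=\lceil n^{1-\eta}\rceil$ (if $M=0$, take $\hat\nu=0$). By Markov's inequality, the expected number of pairs $(i,G)$ that violate
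\begin{equation}\label{eq:cover}
\nu(Y_{i,G})\le n^{2\eta}\big(V_{i,G}(Y_{i,G})+\hat\nu(Y_{i,G})\big)
\end{equation}
is at most $n^{1-\eta}$. We now call a row \emph{good} if it is typical and satisfies \eqref{eq:cover} for all $G$. By Lemma~\ref{lem:typ}(b), with high probability all but $o(n/\lambda)$ rows are good.

\emph{The auxiliary measure.} Let $\mathcal Q$ be the set of distinct laws among the $Q_{i,G}$. Each of them is determined by the strands and relative positions of at most $D$ fragments, by the offset of the blocks in the window, and by $O(\sqrt\lambda)$ block types. Thus $|\mathcal Q|\le2^{O(\sqrt\lambda\log\lambda)}=n^{o(1)}$. With $u$ the uniform distribution on $\Z$, define
\[
\mu=\hat\nu+k\sum_{Q\in\mathcal Q}Q+u,\qquad\text{so that}\qquad\|\mu\|\le n^{1-\eta+o(1)}=o(n).
\]
For $z\in\Z^K$, let
\[
\Gamma_\mu(z)=\frac1{K!}\sum_{\mathcal G}\prod_{g\in\mathcal G}\mu(z_g).
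\]
Here $\mathcal G$ ranges over the ways of splitting $[K]$ into an unordered collection of nonempty ordered lists, and $z_g$ follows the order of the list $g$. Exactly $K!$ sequences of lists have prescribed lengths $k_1,\dots,k_r$, so
\[
\|\Gamma_\mu\|=\sum_r\frac1{r!}\sum_{k_1+\dots+k_r=K}\ \prod_{s=1}^r\mu(\Z^{k_s})\le e^{\|\mu\|}=2^{o(n)}.
\]
The single term that splits each true row optimally gives
\begin{equation}\label{eq:gamma}
\Gamma_\mu(Z)\ge\frac1{K!}\prod_i\best\mu(\bY_i).
\end{equation}

For fixed $S$, the measure $\mu$ is determined by the profile, the $k$ sampled indices, and the restrictions of $x$ to their windows. As $x$ varies, it therefore takes at most $2^{o(n)}(n|\X|^w)^k=2^{o(n)}$ values. Let $\Gamma_S$ be the sum of $\Gamma_\mu$ over these values. Then $\Gamma_S$ does not depend on $x$, and $\|\Gamma_S\|\le2^{o(n)}$.

\emph{Comparison on one row.} Let row $i$ be good, and let $\Pi$ attain $\best\nu(\bY_i)$. Let $\Pi_0$ consist of the groups $G\in\Pi$ with $\hat\nu(Y_{i,G})\ge V_{i,G}(Y_{i,G})$, and let $J$ be the union of the other groups. By \eqref{eq:cover},
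\[
\best\nu(\bY_i)\le(2n^{2\eta})^D\prod_{G\in\Pi_0}\mu(Y_{i,G})\prod_{G\in\Pi\setminus\Pi_0}V_{i,G}(Y_{i,G}).
\]
Let $\Pi_1$ be a partition of $J$ that attains the minimum in \eqref{eq:psi}. Then
\begin{align*}
\prod_{G\in\Pi\setminus\Pi_0}V_{i,G}(Y_{i,G})
&\stackrel{(a)}\le n^{D\eta}\,2^{-H(Y_{i,J}|X^n)}
=n^{D\eta}\,2^{\Psi(J)}\prod_{G\in\Pi_1}n\,2^{-H(Y_{i,G})}\\
&\stackrel{(b)}\le n^{3D\eta}\,2^{\varphi_i}\prod_{G\in\Pi_1}\mu(Y_{i,G}).
\end{align*}
Step $(a)$ uses \eqref{eq:typ} and the subadditivity of conditional entropy. Step $(b)$ uses \eqref{eq:typ}, $\Psi(J)\le\varphi_i$ and $\mu\ge n^{1-\eta}Q_{i,G}$. Since $\Pi_0\cup\Pi_1$ partitions $[d_i]$, we conclude that
\begin{equation}\label{eq:row}
\best\nu(\bY_i)\le2^Dn^{5D\eta}\,2^{\varphi_i}\,\best\mu(\bY_i).
\end{equation}
For any other row, $\best\nu\le n^D$ and $\best\mu\ge|\Z|^{-D}$, so \eqref{eq:row} holds with an extra factor $n^{O(1)}$. With high probability the product of these extra factors is $2^{o(n)}$.

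\emph{Bounding the success probability.} Combine Lemma~\ref{lem:key}, \eqref{eq:row}, \eqref{eq:gamma} and Lemma~\ref{lem:window}(a). For every $S$ and $x$, with high probability,
\begin{equation}\label{eq:dom}
P(Z|x,S)\le2^{\sum_i\varphi_i+5D\eta n+o(n)}\,\Gamma_\mu(Z)\le2^{\Phi_{\bP_x}(S)+2\epsilon n}\,\Gamma_S(Z).
\end{equation}
Consider a code with $\lceil2^{nR'}\rceil$ codewords $x_v$ and, given $S$, disjoint decoding regions $\mathcal D_v$. If $\Phi_{\bP_{x_v}}(S)\le n(R'-3\epsilon)$, then by \eqref{eq:dom} message $v$ is decoded correctly with probability at most
\[
o(1)+2^{n(R'-\epsilon)}\Gamma_S(\mathcal D_v).
\]
All such messages together contribute at most $o(1)+2^{-\epsilon n}\|\Gamma_S\|=o(1)$ to the average success probability. For each $v$, the opposite inequality for $\Phi$ has probability at most $1-\theta_n(R'-3\epsilon)$ over the choice of $S$. The average error is therefore at least $\theta_n(R'-3\epsilon)-o(1)$.

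Taking $R'=R-2\epsilon$ and applying Lemmas~\ref{lem:side} and~\ref{lem:window}(c), we obtain
\[
e_n(R)\ge\theta_n(R-5\epsilon)-o(1).
\]
If $R<2\epsilon$ this bound is trivial, since $\Phi_\bP\ge0$. This completes the proof of Theorem~\ref{thm:main}.

\section{The Torn-Paper Channel with Insertions and Deletions}

We now return to disjoint fragments and allow synchronization errors. The noise $W$ independently replaces each input letter by a random string over $\V$ of length between $0$ and a constant $b\ge1$. The output of a fragment is the concatenation of these strings, and $N_j$ still denotes its input length.

Let $C_r$ be the capacity of the DMC that maps a block in $\X^r$ to its concatenated output. Data processing gives $C_{r+s}\le C_r+C_s$, so $C_W=\lim_rC_r/r$ exists. This is Dobrushin's capacity of a channel with synchronization errors~\cite{Dob}. The binary deletion channel is an example.

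\begin{theorem}\label{thm:indel}
For this noise and any random pattern of disjoint fragments, \eqref{eq:main} holds with $\theta_n$ given by \eqref{eq:disjoint}. In the i.i.d.\ model of Corollary~\ref{cor:tpc}, the capacity is \eqref{eq:tpc} whenever the limit exists, and the strong converse holds.
\end{theorem}

\begin{proof}
Let $\delta=1/(2b\log|\V|)$. Call a fragment short if $N_j\le\delta\lambda$, and long otherwise. Short fragments have at most $2\sqrt n$ possible outputs, so the multiset of their outputs is described by $O(\sqrt n\,\lambda)$ bits. They contribute nothing to \eqref{eq:disjoint}, because $C_W\le\log(2|\V|^b)\le1/\delta$. There are $O(n/\lambda)$ long fragments.

Fix $r$ and view the input as $n'=\lfloor n/r\rfloor$ letters of $\X^r$, ignoring the remainder. Replace each long fragment by the $N_j'\in(N_j/r-2,N_j/r]$ complete blocks that it contains, and regard the output of each block as one letter. This defines a channel of the type in Corollary~\ref{cor:tpc}, with output $\Y'$.

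The output $\Y'$ simulates $\Y$ with $o(n)$ bits. It suffices to supply the short outputs and, for each long fragment, the outputs of its two incomplete ends.

Conversely, $\Y$ simulates $\Y'$ with $(n/r)\log(rb+2)+o(n)$ bits. We supply the short outputs, so that they can be removed. For each remaining string, in lexicographic order, we supply the output lengths of its two ends and of its blocks, followed by a separator.

Finally,
\[
\Big|\sum_{j\ \rm long}(C_rN_j'-\log n')^+-\sum_j(C_WN_j-\lambda)^+\Big|\le n\,|C_r/r-C_W|+o(n).
\]
Choose $r$ so large that $|C_r/r-C_W|$ and $r^{-1}\log(rb+2)$ are both below $\epsilon$. Apply Theorem~\ref{thm:main} and \eqref{eq:disjoint} to $\Y'$, and then Lemma~\ref{lem:side} in both directions. This gives \eqref{eq:main} with a constant multiple of $\epsilon$, which suffices. The passage from \eqref{eq:disjoint} to \eqref{eq:tpc} in Appendix~\ref{app:cor} depends on the noise only through the number $C_W$.
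\end{proof}

\section{Conclusion}

The description of capacity as coverage minus alignment cost remains exact under arbitrary memoryless noise, losses, repetitions and overlaps, provided that the alignment cost is optimized over groupings of the fragments. For disjoint fragments every group is a singleton, which gives \eqref{eq:conj}. For repeated reads of a molecule, the optimal grouping changes from one group to singletons as the noise grows, and this is where \eqref{eq:old} ceases to hold.

Some bound on the depth is necessary. With BSC reads and $0<1-H(p)<1/\beta<1$, the value is zero for any number of reads. If that number grows fast enough with $n$, however, the empirical distribution of the reads reveals the multiset of molecules, and positive rates become achievable. We have not determined how fast the depth may grow before Theorem~\ref{thm:main} fails. For shotgun sequencing with asymmetric noise, the theorem leaves an optimization over product inputs, and we do not know whether identically distributed letters are optimal. Our codes are random, and we do not give efficient constructions.

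\appendices

\section{Proofs of Corollaries~\ref{cor:tpc}--\ref{cor:shotgun}}\label{app:cor}

By Theorem~\ref{thm:main}, a number $C$ is the capacity, and the strong converse holds, if $\theta_n(R)\to0$ for $R<C$ and $\theta_n(R)\to1$ for $R>C$.

\begin{proof}[Proof of Corollary~\ref{cor:tpc}]
By Lemma~\ref{lem:value}(b), $\Phi_\bP(S)=\sum_j(I(X^n;Y_j)-\lambda)^+$. We have $I(X^n;Y_j)\le C_WN_j$, with equality for all fragments at once when every $P_t$ achieves $C_W$. This proves \eqref{eq:disjoint}.

In the i.i.d.\ model, let $\zeta_j$ equal $(C_WN_j-\lambda)^+$ if fragment $j$ survives, and $0$ otherwise, using the untruncated lengths. Fix $\delta\in(0,1)$ and let $k_\pm=\lfloor(1\pm\delta)n/\ell_n\rfloor$. The sums of the first $k_\pm$ variables $N_j$, or $\zeta_j$, have variance $O(n\lambda)$. By Chebyshev's inequality, with high probability the number of fragments before losses lies in $(k_-,k_+]$, and
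\[
\sum_{j\le k_\pm}\zeta_j=(1\pm\delta)\,nE[\zeta_1]/\ell_n+o(n).
\]
Only the last fragment is truncated by the end of the codeword, so these two sums enclose the sum in \eqref{eq:disjoint}. Letting $\delta\to0$ proves \eqref{eq:tpc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dna}]
Condition \eqref{eq:depth} follows from the law of large numbers. The value is additive over molecules. Within a molecule, $H(Y_G)$ is a sum over positions of one concave function of $P_t$, and $H(Y_J|X^n)$ is a sum of one linear function of $P_t$. Let $\bar P_i$ be the average of $P_t$ over molecule $i$. Then
\[
\Phi_\bP(S)\le L\sum_i\phi(\bar P_i,\sigma_i)+|S|\,|\lambda-L/\beta|,
\]
with equality up to the same error term when all $P_t$ are equal. The error term is $o(n)$ with high probability.

Since $0\le\phi\le\log|\X|$, the first term has variance $O(nL)$, uniformly in $\bP$. Its mean is at most $n\max_PE[\phi(P,\sigma)]$, with equality when every $P_t$ is a maximizer. A maximizer exists by continuity and bounded convergence. This proves the first claim.

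For draws with replacement, changing one draw changes the first term by $O(L)$, so the Efron--Stein inequality again bounds its variance by $O(nL)$. The number of draws of a molecule converges to Poisson$(c)$ in total variation, and the same conclusion follows.

It remains to compute $\phi$ for $q$ reads of one strand. By exchangeability, $h_a$ and $g_a$ are concave in $a$. Partition $a\ge2$ reads into $r$ groups, and bound each $h_{|G|}$ from below by the chord between $h_1$ and $h_a$. This gives
\[
\sum_G\Big(h_{|G|}-\frac1\beta\Big)\ge\frac{r-1}{a-1}\,a\Big(h_1-\frac1\beta\Big)+\frac{a-r}{a-1}\Big(h_a-\frac1\beta\Big).
\]
The right side is a convex combination of the sums for singletons and for one group. Hence any $a\ge1$ reads have
\[
\Psi=\psi_a:=\min\{I_a-1/\beta,\ a(h_1-1/\beta)-g_a\}.
\]
The first entry is nondecreasing in $a$. The second is convex and vanishes at $a=0$, so it is nondecreasing once it is positive. Thus $\phi=\max(0,\psi_1,\dots,\psi_q)=\psi_q^+$. Since $qh_1-g_q=I_q+\Delta_q$, this is the summand in \eqref{eq:dna}.
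\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shotgun}]
By symmetry of the noise, the uniform input maximizes $\Phi_\bP(S)$ for every $S$. By Lemma~\ref{lem:value}(c), adding or removing $o(n/L)$ fragments changes the value by $o(n)$. We may therefore take the starting points to be $\lceil Ls\rceil$, where $s$ ranges over a Poisson process of rate $c$ on $(0,(n-L+1)/L]$.

Rounding moves each endpoint by at most one position. So $H(Y_G)$ and $H(Y_G|X^n)$ equal $L$ times the corresponding integrals, up to $O(|G|)$. The value is thus $L$ times its continuous analogue, up to $O(|S|)+|S|\,|\lambda-L/\beta|=o(n)$.

The continuous value is additive over islands, by the proof of Lemma~\ref{lem:value}(b). Successive islands are i.i.d.\ up to translation and begin at rate $ce^{-c}$. The value of an island is at most $r\log|\X|$, and $r$ is geometric. By the law of large numbers, $\Phi_\bP(S_n)/n$ converges in probability to \eqref{eq:shotgun}.
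\end{proof}

Letting reads wrap around the end of the codeword affects $O(1)$ reads in expectation, so by Lemma~\ref{lem:side} it does not change the capacity. As a check, consider the noiseless binary case with $\beta>1$. A group contributes at least the length of the union of its shortened intervals $[s_j,s_j+1-1/\beta)$, with equality if that union is connected. So \eqref{eq:shotgun} is the fraction $1-e^{-c(1-1/\beta)}$ covered by the shortened intervals, which is the capacity found in~\cite{Shotgun}.

\section{Proof of Lemma~\ref{lem:value}}

For (a), take $J=\emptyset$ for the lower bound and the partition with one group for the upper bound.

For (b), the two patterns, together with their input letters, are independent. Splitting a group between them keeps the sum of entropies and does not decrease the number of groups. So the minimum in \eqref{eq:psi} is attained by a partition that separates the two patterns. Hence $\Psi$ is additive, and so is $\Phi_\bP$.

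Next, for $j\notin J$ we claim that
\begin{equation}\label{eq:add}
\Psi(J)-\lambda\le\Psi(J\cup\{j\})\le\Psi(J)+H(Y_j)-\lambda .
\end{equation}
For the right inequality, add $\{j\}$ as a new group to an optimal partition of $J$. For the left one, remove $j$ from its group $G$ in an optimal partition of $J\cup\{j\}$. The sum of entropies falls by $H(Y_j|Y_{G\setminus\{j\}})$. This is at least $H(Y_j|Y_J,X^n)$, which is the fall in the conditional entropy. At most one group disappears. This proves \eqref{eq:add}, and (c) follows from its right inequality.

For (d), let $j$ be cut into $j'$ and $j''$. For $J\ni j$, let $J'$ be the corresponding family after the cut. Partitions of $J$ correspond to partitions of $J'$ that keep $j'$ and $j''$ together. Merging two groups does not increase the sum of entropies and removes one group. Hence $\Psi(J)-\lambda\le\Psi(J')\le\Psi(J)$. A family containing only one of $j',j''$ can be completed with the other at a cost of at most $\lambda$, by \eqref{eq:add}. Families containing neither are unaffected. This proves (d).

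\section{Proof of Lemma~\ref{lem:side}}

Take an optimal code for $O'$ with $N'=\lceil2^{n(R+2\epsilon)}\rceil$ messages. Apply its decoder to $f(O,\omega,\xi)$ for every value of $\xi$. This produces a list of at most $2^{\epsilon n}$ messages, which misses the transmitted one with probability at most $e_n^{O'}(R+2\epsilon)$.

Form a new code by drawing $N=\lceil2^{nR}\rceil$ messages independently and uniformly, and decode to the unique draw that lies in the list. The draws that were not transmitted are independent of the list. One of them lies in it with probability at most $N2^{\epsilon n}/N'\le2^{1-\epsilon n}$. Some fixed choice of the draws and of $\omega$ does at least as well as the average.

\section{Proof of Lemma~\ref{lem:window}}

Let $\delta=1/(2\log|\V|)$, and call a fragment short if $N_j\le\delta\lambda$. By Lemma~\ref{lem:value}(c), deleting the short fragments does not change the value. They have at most $2\sqrt n$ possible outputs, so the multiset of their outputs takes at most $(cn+1)^{2\sqrt n}=2^{o(n)}$ values. At most $cn/(\delta\lambda)$ fragments remain.

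Let $T\ge2$, and divide $[n]$ into windows by a grid of spacing $w$. Each gap between adjacent positions belongs to the grid for exactly one of the $w$ offsets. For some offset, the grid therefore makes at most $cn/w$ cuts in the remaining fragments. Make these cuts. The number of resulting pieces is at most $K_1=\lfloor c_1n/\lambda\rfloor$, where $c_1=c/\delta+c$.

Call a window crowded if it has more than $D$ pieces. Crowded windows cover at most $wK_1/D\le2c_1Tn/D$ positions. Let the $S_i^*$ be the families of pieces in the other nonempty windows. Then $M\le n/w+2\le n/\lambda$. Renumber the strands within each window by elements of $[D]$. As the noise is memoryless, this does not change the joint law of the input and the pieces.

Choose $T$, and then $D$, so large that
\[
\epsilon_0:=\frac{2c}T+\frac{2c_1T\log|\X|}D\le\frac\epsilon2 .
\]
Part (a) follows from Lemma~\ref{lem:value}(d) for the cuts, and from Lemma~\ref{lem:value}(a) and (b) for the crowded windows.

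For (b), sort the outputs that are not short lexicographically. Let $\xi$ give the offset of each of them relative to the grid, and one bit per piece indicating membership in $J$. Let $\xi$ also give the grid and the multiset $J$, for which there are at most $w\binom{nwD+K_1}{K_1}$ choices. In total this is $O(n\log\lambda/\lambda)=o(n)$ bits. The selected pieces can now be cut out and shuffled using $\omega$.

For (c), take two independent arrays of noise variables. Use the first, $\omega$, at positions in crowded windows, and the second elsewhere. Then $\omega$ is independent of the triple consisting of the input, $S$ and $Z_{S^*}$. Let $\xi$ contain the input letters in the crowded windows. Together with $S$ and $\omega$, these determine the outputs of the pieces there, which we append to $Z_{S^*}$. For each cut, let $\xi$ give the places in this list of the two pieces to be joined, using at most $2\lambda$ bits. Finally, let $\xi$ contain the multiset of short outputs. These data determine $\Y$ and take at most $\epsilon_0n+o(n)\le\epsilon n$ bits.

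\section{Proof of Lemma~\ref{lem:key}}

We may assume $M\ge1$. We first sort the rows into classes on which all the relevant intensities are nearly constant.

Let $\tau=n^{-\gamma D-1}$. The probability that $\nu(Y_{i,G})<\tau$ for some $(i,G)$ is at most
\[
\sum_{y:\,\nu(y)<\tau}\nu(y)\le Dn^{\gamma D}\tau=D/n .
\]
Define the \emph{label} of $y\in\Z^d$ to consist of $d$ and the integers $\lceil\log\max(\nu(y_G),\tau)\rceil$ for all nonempty $G\subseteq[d]$. There are $\Lambda=\lambda^{O(1)}$ possible labels. Outside the event above, any two rows $i,i'$ with the same label satisfy
\begin{equation}\label{eq:label}
\nu(Y_{i',G})\le2\nu(Y_{i,G})\quad\text{for all }G .
\end{equation}

Tag the entry $Y_{i,j}$ with $(\kappa,j)$, where $\kappa$ is the label of $\bY_i$. Let $\Theta$ list the tags in the same order as $Z$. Since $\Theta$ has at most $(D\Lambda)^K$ values, its conditional probability given $Z$ is below $n^{-1}(D\Lambda)^{-K}$ with probability at most $1/n$. So, with high probability,
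\begin{equation}\label{eq:tags}
P_Z(Z)\le n(D\Lambda)^KP_{Z,\Theta}(Z,\Theta).
\end{equation}

Fix a possible value $(z,\vartheta)$ of $(Z,\Theta)$. For a label $\kappa$ of length $d$, let $M_\kappa$ be the number of places tagged $(\kappa,1)$, so that $\sum_\kappa M_\kappa=M$. Let $E_\kappa$ be the set of $d$-tuples of places whose $j$th member is tagged $(\kappa,j)$.

An ordering that can produce $(z,\vartheta)$ assigns to each row $i$ a tuple $e_i$ in some $E_\kappa$, with exactly $M_\kappa$ rows assigned to $E_\kappa$. It contributes $\prod_i\Pr(\bY_i=z_{e_i})/K!$ to the probability. It is determined by the sets $\{(i,e_i):e_i\in E_\kappa\}$, which are $M_\kappa$-element subsets of $[M]\times E_\kappa$. Summing over all such subsets, and using $\sum_i\Pr(\bY_i=y)\le\nu(y)$, we get
\begin{equation}\label{eq:power}
P_{Z,\Theta}(z,\vartheta)\le\frac1{K!}\prod_\kappa\frac1{M_\kappa!}\Big(\sum_{e\in E_\kappa}\nu(z_e)\Big)^{M_\kappa}.
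\end{equation}

We now bound the inner sums at the realized point $(Z,\Theta)$. There, the elements of $E_\kappa$ correspond to sequences $(i_1,\dots,i_d)$ of rows with label $\kappa$, through $Z_e=(Y_{i_1,1},\dots,Y_{i_d,d})$. For such a sequence, let $\Pi$ be the partition of $[d]$ according to equal row indices, and let $i_G$ be the common index on $G\in\Pi$. Define
\[
\Sigma=\sum_{d\le D}\ \sum_{(i_1,\dots,i_d)}\frac{\nu(Y_{i_1,1},\dots,Y_{i_d,d})}{\prod_{G\in\Pi}\nu(Y_{i_G,G})},
\]
where the inner sum runs over all sequences of rows of length $d$, whatever their labels. Distinct rows are independent. Hence, for fixed $d$ and $\Pi$, the corresponding terms have total expectation
\[
\sum_{y\in\Z^d}\nu(y)\sum_{(i_G)\ \rm distinct}\ \prod_{G\in\Pi}\frac{\Pr(Y_{i_G,G}=y_G)}{\nu(y_G)}\le\sum_{y\in\Z^d}\nu(y)\le2^DM,
\]
with the convention $0/0=0$. Thus $E\Sigma=O(M)$, and $\Sigma\le M\lambda$ with high probability.

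By \eqref{eq:label}, for any row $i$ with label $\kappa$,
\[
\sum_{e\in E_\kappa}\nu(Z_e)\le2^D\,\Sigma\,\best\nu(\bY_i).
\]
Use this in \eqref{eq:power} once for each row, and combine the result with \eqref{eq:tags}. With high probability,
\[
P_Z(Z)\le n(D\Lambda)^K\,\frac{(2^DM\lambda)^M}{\prod_\kappa M_\kappa!}\cdot\frac1{K!}\prod_i\best\nu(\bY_i).
\]
Finally, $M^M\le e^MM!$, $M!/\prod_\kappa M_\kappa!\le\Lambda^M$ and $K\le DM$. The factor in front of $1/K!$ is therefore at most $n\lambda^{O(M)}\le2^{O(n\log\lambda/\lambda)}=2^{o(n)}$.

\section{Proof of Lemma~\ref{lem:typ}}

Fix $i$ and $G$. The fragments of $G$ that cover position $t$ observe the letter $x_t$ through a DMC $W^{(t)}$. It belongs to a finite list that depends only on $W_0$, $W_1$ and $D$. Each logarithm in \eqref{eq:typ} is a sum of at most $w$ independent terms, of the form $\log(P_tW^{(t)})(y_t)$ or $\log W^{(t)}(y_t|x_t)$.

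In case (a), the means of the two sums are $-H(Y_{i,G})$ and $-H(Y_{i,G}|X^n)$. Their variances are $O(\lambda)$, because $s\log^2s$ is bounded on $(0,1]$.

In case (b), $P_t(x_t)\ge1/m$, so every term is $O(\log m)$ in absolute value. The variances are $O(\lambda\log^2m)=o(\lambda^2)$. Consider a block that lies inside the window and on which $W^{(t)}$ is constant. Since $x$ has empirical distribution $P_t$ on this block, the terms of the block have the same total mean as in case (a). At most $2D+2$ other blocks meet the window. So the means differ from those in case (a) by $O(m\log m)=o(\lambda)$.

In both cases, Chebyshev's inequality and a union bound over $G$ finish the proof.

\section{Proof of Lemma~\ref{lem:sample}}

Draw $a_0,a_1,\dots,a_k$ independently and uniformly from $\mathcal I$, and interpret $0/0$ as $0$. For each $y$, the $k+1$ ratios $V_{a_s}(y)/\sum_{t=0}^kV_{a_t}(y)$ have the same mean, and their sum is at most $1$. Hence
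\[
E\sum_y\nu(y)\,\frac{V_{a_0}(y)}{V_{a_0}(y)+\hat\nu(y)}\le\frac{\|\nu\|}{k+1}=\frac{|\mathcal I|}{k+1}.
\]
Fix $a_1,\dots,a_k$ for which the average over $a_0$ satisfies this bound, and multiply by $|\mathcal I|$.

\end{document}
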